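\documentclass[11pt,runningheads]{llncs}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\vecb}{\mathbf{b}}
\newcommand{\vecr}{\mathbf{r}}
\newcommand{\vecf}{\mathbf{f}}

\title{Pay-as-Bid vs Pay-as-Clear:\\A Short Proof of Weak Dominance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Electricity auctions pay each selected producer either her own bid
(Pay-as-Bid, PB) or the highest accepted bid (Pay-as-Clear, PC). The main
theorem of Caragiannis, Jiang, and Skoulakis states that the worst mixed Nash
equilibrium of PB is never more expensive than that of PC, and is sometimes
cheaper. We give a short, self-contained proof. It rests on one definition,
that of an \emph{admissible} bid profile, and two extremal arguments: the
highest clearing price in any equilibrium is also the clearing price of an
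admissible profile, and the highest admissible price is attained by a pure
equilibrium of PC. The proof also identifies the worst equilibrium price of PC
exactly, and leads to a criterion for when PB is strictly better.
\end{abstract}

\section{Introduction}
The operator of an electricity market collects a bid from every producer and
buys energy in order of increasing bids until the demand is met. Under
Pay-as-Bid (PB), a selected producer receives the price she asked for. Under
Pay-as-Clear (PC), she receives the highest price among the accepted bids. For
fixed bids, PB is obviously no more expensive. However, producers adapt their
bids to the pricing rule, so the meaningful comparison is between equilibria.

Caragiannis, Jiang, and Skoulakis~\cite{CJS25} make this comparison for any
number of producers with arbitrary costs and supplies. Their main theorem says
that PB \emph{weakly dominates} PC: in every market, the worst equilibrium of
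PB costs at most as much as the worst equilibrium of PC. Their proof assigns to
each producer a threshold, defined through her best responses to $2^{n-1}$
perturbations of the truthful profile. It builds an equilibrium of PC from
these thresholds, proves a lower bound on equilibrium utilities in PB, and uses
that bound in a three-case analysis of the highest bid. This suggests a
question.

\begin{question}
Can the two mechanisms be compared without computing best responses or
estimating equilibrium utilities?
\end{question}

\subsection{Our Contribution}
We show that they can, and prove the main theorem of~\cite{CJS25}
(Theorem~\ref{t:main}) in its full generality. Call a profile admissible if no
selected producer has a cost above the clearing price and every other producer
bids one step above her cost, subject to the bid cap. Let $T$ be the highest
clearing price of such a profile. No equilibrium of PB clears above $T$,
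because a producer who is left out must be unable to enter profitably. PC has a
pure equilibrium at price $T$, because once the producers ahead of the
price-setter bid zero, any profitable deviation leads to another admissible
profile. These two arguments, given in Sections~\ref{s:PC} and~\ref{s:PB}, are
the whole proof of dominance.

We obtain a few other things along the way. The number $T$ is exactly the worst
equilibrium price of PC, and we determine the markets in which PB is strictly
better (Appendix~\ref{a:strict}). Our equilibrium of PC may use bids below
cost, which the model of~\cite{CJS25} allows. This is unavoidable: the theorem
is false if such bids are forbidden, and the equilibrium construction
in~\cite{CJS25} needs repair at this point (Appendix~\ref{a:below}). Finally,
we give a short proof of the other main result of~\cite{CJS25}, on strong
dominance (Theorem~\ref{t:strong}). We do not reprove their finer bounds on the
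support of PB equilibria, which Theorem~\ref{t:main} turns out not to need.

\subsection{Related Work}
Closest to this work is~\cite{CJS25}, the source of the model and of the
statements of Theorems~\ref{t:strong} and~\ref{t:main}; we know of no other
proof of them. We also borrow from that paper the use of bids one step above
cost and the two-producer markets in the proofs of both theorems. Earlier,
Fabra, von der Fehr, and Harbord~\cite{FHH06} compared the two mechanisms for
two producers.

Equilibria of PC in which one producer sets a high price, while her rivals bid
too low to be worth undercutting, go back to von der Fehr and
Harbord~\cite{FH93}. Crawford, Crespo, and Tauchen~\cite{CCT07} extend that
model, and Yoon~\cite{Y24} gives an iterative procedure that finds such an
equilibrium for many asymmetric bidders. Our equilibrium has this familiar
shape. Looking at the top of the support of a mixed equilibrium is a standard
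step in price competition with capacities~\cite{KS83,OP86}, and is used
in~\cite{CJS25} too. Maiti et al.~\cite{MLJR26} use related undercutting
arguments for correlated equilibria of discrete Bertrand games. What we add is
the class of admissible profiles, which connects the two mechanisms directly,
and the extremal choice of an equilibrium within it.

\section{Preliminaries}
We use the model of~\cite{CJS25}. Fix an integer $M\ge1$ and write
$[M]=\{0,1,\dots,M\}$. An \emph{energy market} has producers $1,\dots,n$ and
one unit of demand. Producer $j$ has supply $s_j\in(0,1]$ and marginal cost
$c_j\in[M]$, and $\sum_j s_j\ge1$. Given a bid profile $\vecb\in[M]^n$, a
\emph{mechanism} buys $x_j(\vecb)\in[0,s_j]$ from producer $j$ at a price
$p_j(\vecb)\in[M]$ per unit. It must satisfy $\sum_jx_j(\vecb)=1$, and
$p_j(\vecb)\ge b_j$ whenever $x_j(\vecb)>0$. The \emph{unit price} is
$\sum_jx_j(\vecb)p_j(\vecb)$.

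PB and PC share their allocation rule. Producer $k$ is \emph{ahead of} producer
$j$ if $(b_k,k)<(b_j,j)$, where pairs are always compared lexicographically.
The \emph{pivot} $\tau(\vecb)$ is the first producer in this order at which the
cumulative supply reaches $1$, and her bid is the \emph{clearing price}
$q(\vecb)$. The producers ahead of the pivot sell their whole supply, the pivot
sells the remaining demand, and the others sell nothing. We call a producer a
\emph{seller} if she sells a positive amount, and \emph{idle} otherwise. Thus a
producer sells exactly when the supply ahead of her is less than $1$. Note that
changing the bids of non-pivotal producers affects neither the pivot nor the
allocation, as long as each of them stays on her side of the pivot.

PB pays $p_j(\vecb)=b_j$ and PC pays $p_j(\vecb)=q(\vecb)$. Under both,
\begin{equation}\label{eq:between}
b_j\le p_j(\vecb)\le q(\vecb)\qquad\text{for every seller } j.
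\end{equation}

\subsection{From Mechanisms to Games}
Producer $j$ may submit any bid in $[M]$, and her utility is
$(p_j(\vecb)-c_j)\,x_j(\vecb)$. A \emph{mixed Nash equilibrium} (NE) consists
of independent random bids such that every bid used with positive probability
maximizes its bidder's expected utility. It is \emph{pure} if the bids are
deterministic, and its unit price is taken in expectation. The game is finite,
so the set of mixed NE is nonempty~\cite{N51} and compact. Hence there is a
\emph{worst} NE, with the highest unit price, and a \emph{best} one.

\begin{definition}[dominance~\cite{CJS25}]
Mechanism $\mathcal M$ \emph{weakly dominates} mechanism $\mathcal M'$ if, in
every market, the unit price of the worst NE of $\mathcal M$ is at most that of
the worst NE of $\mathcal M'$. It \emph{strongly dominates} $\mathcal M'$ if
the same holds with the best NE of $\mathcal M'$ in place of its worst.
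\end{definition}

\section{Overview of Technical Results}
The first result explains why weak dominance is the notion to study. It also
covers the Vickrey--Clarke--Groves (VCG) mechanism, which allocates as above and
pays each seller the increase in the others' total reported cost that her
absence would cause.

\begin{theorem}[\cite{CJS25}]\label{t:strong}
None of Pay-as-Bid, Pay-as-Clear, and VCG is strongly dominated by any
mechanism.
\end{theorem}

The second result is our main subject. Its proof does not use the first.

\begin{theorem}[\cite{CJS25}]\label{t:main}
Pay-as-Bid weakly dominates Pay-as-Clear, whereas Pay-as-Clear does not weakly
dominate Pay-as-Bid.
\end{theorem}

\subsection{Pay-as-Clear vs Pay-as-Bid}
The comparison goes through a single definition.

\begin{definition}[admissible profile]
Let $r_j:=\min\{c_j+1,M\}$. A profile $\vecb$ is \emph{admissible} if
\begin{itemize}
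\item every seller $j$ has $c_j\le q(\vecb)$, and
\item every idle producer $j$ bids $r_j$.
\end{itemize}
We denote by $T$ the highest clearing price of an admissible profile.
\end{definition}

The profile $\vecr=(r_1,\dots,r_n)$ is admissible, so $T$ is well defined.

\begin{example}
Let $M=10$, and take three producers with supply $1/2$ each and costs $0,2,5$.
Then $\vecr=(1,3,6)$, and the profile $(6,0,6)$ is admissible with clearing
price $6$. Every profile leaves one producer idle, and in an admissible profile
she bids at most $6$. Hence $T=6$.
\end{example}

\begin{theorem}\label{t:PC}
Pay-as-Clear has a pure NE with unit price $T$.
\end{theorem}

\begin{theorem}\label{t:PB}
In every mixed NE of Pay-as-Bid, the clearing price is at most $T$ with
probability $1$.
\end{theorem}

\begin{proof}[of Theorem~\ref{t:main}]
By~\eqref{eq:between}, the unit price never exceeds the clearing price, so
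Theorems~\ref{t:PC} and~\ref{t:PB} give the first claim. For the second, let
$M\ge2$ and take two producers with supply $3/4$ and cost $0$. Every profile is
admissible, so PC has an NE with unit price $T=M$. Both producers always sell,
so a unit price of $M$ under PB requires both to bid $M$ with probability $1$.
This is not an NE: producer $2$ earns $M/4$, and would earn $3(M-1)/4>M/4$ by
bidding $M-1$. \qed
\end{proof}

Sections~\ref{s:strong}, \ref{s:PC}, and~\ref{s:PB} contain the complete proofs
of Theorems~\ref{t:strong}, \ref{t:PC}, and~\ref{t:PB}, respectively. The
appendices contain supplementary results that these proofs do not use.

\section{Proof of Theorem~\ref{t:strong}}\label{s:strong}
Take two producers with supply $1$ and cost $0$. Under PB, PC, and VCG, a
producer whose rival bids $0$ is paid nothing whatever she does, so $(0,0)$ is
an NE with unit price $0$. It suffices to show that every mechanism has an NE
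with positive unit price in this market.\footnote{This can also be deduced from
the existence of quasi-strict equilibria in bimatrix games~\cite{N99}. We give
a direct argument.}

Utilities here equal payments, and are nonnegative. At the profile $(1,1)$ some
producer, say producer $1$, receives a positive payment. So the set $C$ of bids
of producer $2$ against which producer $1$ can earn a positive amount is
nonempty. Let $(\sigma_1,\sigma_2)$ be an NE of the game in which producer $2$
is restricted to $C$. By the definition of $C$, producer $1$ has positive
expected utility in it. If it is an NE of the unrestricted game, we are done.
Otherwise, a best response $\beta$ of producer $2$ to $\sigma_1$ lies outside
$C$ and earns her a positive amount. Every bid of producer $1$ earns $0$
against $\beta$, so $(\sigma_1,\beta)$ is an NE with positive unit price. \qed

\section{Analyzing Pay-as-Clear}\label{s:PC}
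The idea is to push the clearing price as high as admissibility permits, and
then to push the bids as low as possible.

\begin{proof}[of Theorem~\ref{t:PC}]
Among the admissible profiles with clearing price $T$, choose $\vecb$ with the
smallest sum of bids. Let $i$ be its pivot and $L$ the set of producers ahead
of $i$. Everyone in $L$ bids $0$, since lowering their bids preserves
admissibility and the clearing price.

Suppose that some producer $j$ gains by changing her bid. Let $\vecb'$ be the
new profile and $t'$ its clearing price. Utilities at $\vecb$ are nonnegative,
so $j$ sells at $\vecb'$ and $c_j<t'$.

\smallskip\noindent\emph{Case 1: $t'>T$.}
A producer $k$ who is idle at $\vecb'$ has $b_k=b'_k\ge t'>T$, so she was idle
at $\vecb$ and bids $r_k$. A seller $k\ne j$ at $\vecb'$ either sold at
$\vecb$, and then $c_k\le T<t'$, or was idle at $\vecb$, and then
$c_k\le r_k=b'_k\le t'$. Hence $\vecb'$ is admissible, contradicting the
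definition of $T$.

\smallskip\noindent\emph{Case 2: $t'\le T$.}
The price has not risen, so $j$ must sell more than before. Thus $j\notin L$.
The producers in $L$ bid $0<t'$ and so still sell their whole supply, which
means that $i$ cannot sell more than before. Thus $j\ne i$. Therefore $j$ was
idle at $\vecb$, and
\[
T\le b_j\le c_j+1\le t'\le T,
\]
so $b_j=t'=T$. As $j$ now sells with a different bid, $b'_j<T$. The producers
ahead of $i$ are now $L\cup\{j\}$. They all bid less than the clearing price
$T$, while $L\cup\{i\}$ covers the demand, so $i$ is still the pivot. Hence
$\vecb'$ is admissible, has clearing price $T$, and has a smaller sum of bids.
This contradicts the choice of $\vecb$. \qed
\end{proof}

\section{Analyzing Pay-as-Bid}\label{s:PB}
The idea is that the highest outcome of an equilibrium is already admissible,
up to the bids of the idle producers.

\begin{proof}[of Theorem~\ref{t:PB}]
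Fix a mixed NE. Among the profiles that occur with positive probability, choose
$\vecb$ for which the pair $(t,i):=(q(\vecb),\tau(\vecb))$ is largest. We must
show that $t\le T$. Recall that each $b_j$ is a best response, and note that,
by~\eqref{eq:between}, a bid of at least $c_j$ never gives $j$ negative
utility.

Let $j$ be a seller at $\vecb$. If $c_j>t$, the bid $b_j$ loses money at
$\vecb$ and never makes any, as prices in the NE never exceed $t$. Bidding
$c_j$ would be better. So $c_j\le t$.

Let $j$ be idle at $\vecb$. Then $(b_j,j)>(t,i)$, so by the choice of $\vecb$
the bid $b_j$ never sells in the NE, and earns $0$. Suppose that
$(r_j,j)<(t,i)$. Then $r_j<b_j\le M$, so $r_j=c_j+1$. This bid never loses
money, and against $\vecb_{-j}$ it puts $j$ ahead of $i$ and sells at a profit.
It would be better than $b_j$. So $(r_j,j)>(t,i)$.

Now change the bid of every idle producer $j$ to $r_j$. They all stay behind
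$i$, so we obtain an admissible profile with clearing price $t$. Hence
$t\le T$. \qed
\end{proof}

\begin{remark}
The proof uses nothing about prices except~\eqref{eq:between}, so it applies to
PC as well. Together with Theorem~\ref{t:PC}, this shows that the worst NE of
PC has unit price exactly $T$. The proof also applies to correlated equilibria,
since it only needs $b_j$ to be optimal conditional on $j$ being told to bid
$b_j$.
\end{remark}

\section{Conclusion}
The worst-case advantage of Pay-as-Bid has a simple explanation. Under either
mechanism, the threat of entry by idle producers caps the price at $T$. Under
Pay-as-Clear the cap is always reached, because a seller can bid zero, and so
make undercutting pointless, without lowering her own payment.

It would be interesting to compare the mechanisms at coarse correlated
equilibria, which describe general no-regret learning. This will need a
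different argument, since such equilibria can sustain high prices even in
Bertrand competition~\cite{MLJR26}.

\appendix

\section{When Pay-as-Bid Is Strictly Better}\label{a:strict}
Caragiannis et al.~\cite{CJS25} also give a family of markets in which the
comparison is strict. We determine all such markets. Define the profile $\vecf$
by $f_j:=\max\{T,r_j\}$.

\begin{theorem}
The worst NE of PB and the worst NE of PC have the same unit price if and only
if
\begin{equation}\label{eq:flat}
(T-c_j)\,x_j(\vecf)\ \ge\ (T-1-c_j)\,s_j
\qquad\text{for every $j$ with } c_j\le T-2.
\end{equation}
In particular, PB is strictly better whenever
$\sum_{j:\,c_j<T}s_j\bigl(1-\frac1{T-c_j}\bigr)>1$.
\end{theorem}

\begin{proof}
Assume~\eqref{eq:flat}. We show that $\vecf$ is an NE of PB with unit price
$T$. No producer $j$ can sell against $\vecf_{-j}$ with a bid $\beta$ such that
$\beta>T$ and $\beta\ge c_j$. Indeed, everyone ahead of her at
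$(\beta,\vecr_{-j})$ is also ahead of her at $(\beta,\vecf_{-j})$. She would
therefore sell at $(\beta,\vecr_{-j})$, and this profile would be admissible
with clearing price above $T$. It follows that all sellers at $\vecf$ bid $T$,
and that no deviation above $T$ is profitable. The bid $T$ is already the bid
of $j$ if $c_j<T$, and yields no profit otherwise. A bid below $T$ earns at
most $\max\{0,(T-1-c_j)s_j\}$, which is no improvement by~\eqref{eq:flat}.

Conversely, consider an NE of PB with unit price $T$. By Theorem~\ref{t:PB},
all sellers bid exactly $T$ with probability $1$. The lowest bid always sells,
so nobody bids below $T$. Fix $j$ with $c_j\le T-2$. Bidding $T-1$ would earn
her $(T-1-c_j)s_j>0$, so she sells with positive probability. We claim that
every producer $k$ ahead of $j$ at $\vecf$ always bids $T$. This is clear if
$T=M$. Otherwise $c_k<T$ and $k<j$, so the bid $T$ puts $k$ ahead of $j$ and
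has positive expected utility, whereas any higher bid that $k$ uses earns $0$.
This proves the claim. Hence $j$ never sells more than $x_j(\vecf)$, and
comparing her utility with that of bidding $T-1$ gives~\eqref{eq:flat}.

For the last statement, divide~\eqref{eq:flat} by $T-c_j$, sum over $j$, and
use $\sum_jx_j(\vecf)=1$. \qed
\end{proof}

\section{Bids Below Cost Are Necessary}\label{a:below}
Theorem~\ref{t:main} fails if producers are required to bid at least their
cost. Let $M\ge3$, and take two producers with $(s_1,c_1)=(1,0)$ and
$(s_2,c_2)=(1/2,M-1)$. Under PB, the profile $(M,M)$ is an NE with unit price
$M$: producer $1$ serves the whole demand, and producer $2$ cannot undercut her
at a profit.

Now consider PC with $b_2\in\{M-1,M\}$. A unit price of $M$ requires producer
$1$ to bid $M$ with probability $1$. The only best response of producer $2$ is
then $M-1$, which sells $1/2$ at price $M$. But against this bid, producer $1$
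earns $M-1$ by bidding $M-1$, and only $M/2$ by bidding $M$. So every NE of the
restricted game has unit price below $M$.

In this market, the profile proposed as an equilibrium of PC in Appendix~B
of~\cite{CJS25} is $(M,M)$, from which producer $2$ gains by deviating to
$M-1$. The proof of Theorem~\ref{t:PC} selects $(M,0)$ instead, which is an NE
with unit price $M$.

\end{document}
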